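\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\def\rank{\operatorname{rank}}
\def\rng{\operatorname{rng}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Multiplicative preservers]{Multiplicative Preservers without Continuity or Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine all multiplicative maps from a properly infinite Banach algebra (such as $B(H)$, $H$ being any infinite dimensional Hilbert space) into the operators on a Banach space of nontrivial type. They are automatically continuous polynomials, built from commuting real-linear representations. We also prove that every spectrum non-increasing multiplicative map from such an algebra into an arbitrary Banach algebra is linear and continuous. Each of these two properties characterizes proper infiniteness. Furthermore, we remove continuity and separability from Moln\'ar's theorems on rank and corank preservers, and we study the dimensions in which all multiplicative maps on $B(H)$ are similar to *-preserving ones.
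\end{abstract}
\maketitle

\section{Introduction}

A multiplicative preserver is a map between algebras which respects products and some invariant, but is not assumed to be additive. Hochwald \cite{Hoch} determined the spectrum preserving ones on matrix algebras and asked what happens on operator algebras. Bijective multiplicative maps are usually additive by a theorem of Martindale \cite{Mar}, so the difficulty lies in the maps which are not surjective.

Moln\'ar \cite{Mol1} treated such maps on $B(H)$ for separable $H$. He described the continuous ones which preserve the rank or the corank, and the continuous spectrum non-increasing ones which also preserve adjoints. In \cite{Mol2} he described the *-preserving multiplicative maps which are uniformly continuous on commutative $C^*$-subalgebras. There he proposed two further problems: to drop continuity, and to replace $B(H)$ by other von Neumann algebras. Later, An and Hou \cite{AH} studied multiplicative rank preservers on Banach spaces, and Burgstaller \cite{Bur} gave an additivity criterion for multiplicative maps on matrix rings. In another direction, nonlinear completely positive maps are known to expand into homogeneous polynomials \cite{AC,BN}. In those results positivity is the source of regularity.

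We show that multiplicativity alone is a source of regularity. Our main theorem describes the multiplicative maps on every properly infinite Banach algebra, with no continuity, involution, separability or preserver property assumed. In particular it settles both problems of \cite{Mol2} for properly infinite algebras. We also answer Hochwald's question for these algebras, and prove that neither result holds for any other Banach algebra. In place of the measures on projections used in \cite{Mol1,Mol2}, our main tool is an estimate of finite differences by means of random signs. It is modelled on Sherstov's pattern matrix method \cite{She} from communication complexity.

We shall use the following terminology. Spaces and algebras are complex, and Banach algebras have an identity $1\neq0$. The letter $H$ always denotes an infinite dimensional Hilbert space, not necessarily separable. We write $P(H)$ for its set of projections, $F(H)$ for the finite rank operators, and $P_x$ for the projection onto $\C x$ (so $P_0=0$). We fix a conjugation $J$ on $H$ and put $\bar A=JAJ$.

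A map is multiplicative if $\phi(ab)=\phi(a)\phi(b)$. On $P(H)$ this is required for commuting pairs. It is spectrum non-increasing if $\sigma(\phi(a))\subset\sigma(a)$ for all $a$. Two operator valued maps are similar if they are conjugate by a bounded linear bijection. A continuous polynomial is a finite sum of maps $a\mapsto L(a,\dots,a)$ with $L$ bounded and real-multilinear, constants being allowed.

Families $(v_i)$, $(w_i)$ in a Banach algebra $\cA$ form a \emph{system} if
\[
w_iv_j=\delta_{ij}1 .
\]
The algebra $\cA$ is \emph{properly infinite} if it contains a system of length two. Examples are $B(H)$, the Calkin algebra, the Cuntz algebras and all properly infinite von Neumann algebras. So is $B(E)$ whenever the Banach space $E$ has a complemented copy of $E\oplus E$.

A Banach space $X$ has \emph{nontrivial type} if there are $p>1$ and $\tau$ such that
\begin{equation}\label{E:type}
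\E\Big\|\sum_j\e_jx_j\Big\|^p\le\tau^p\sum_j\|x_j\|^p
\end{equation}
for all finite families in $X$. Here $\E$ is the average over independent signs $\e_j=\pm1$. Hilbert spaces, and more generally all uniformly convex spaces, have nontrivial type.

\section{Statement of the results}

We begin with the basic examples. Let $Y$ be a Banach space and let $\pi_1,\dots,\pi_m:\cA\to B(Y)$ be bounded unital real-linear homomorphisms with mutually commuting ranges. Suppose that the symmetric group $\mathfrak S_m$ acts on $Y$ by bounded linear operators $U_\sigma$ with
\[
U_\sigma\pi_j(a)U_\sigma^{-1}=\pi_{\sigma(j)}(a).
\]
Then the multiplicative map $a\mapsto\pi_1(a)\cdots\pi_m(a)$ leaves invariant the space of vectors fixed by all the $U_\sigma$. We call its restriction to this space a \emph{symmetric product of degree $m$}, built on $Y$. On $B(H)$ the maps $A\mapsto A\ot A$, $A\mapsto A\ot\bar A$ and the exterior powers are, up to similarity, of this kind. Our main result says that there is nothing else.

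\begin{theorem}\label{T:main}
Let $\cA$ be a properly infinite Banach algebra and $X$ a Banach space of nontrivial type. Then every multiplicative map $\phi:\cA\to B(X)$ is a continuous polynomial. More precisely, $\phi$ is similar to a finite direct sum
\[
a\longmapsto 0\oplus I\oplus\phi_1(a)\oplus\dots\oplus\phi_d(a),
\]
where some summands may be absent and $\phi_m$ is a symmetric product of degree $m$ built on a complemented subspace of $X$.
\end{theorem}

\begin{remark}
Let $(e_x)_{x\in\cA}$ be the unit vectors of $\ell^1(\cA)$. The formula $\phi(a)e_x=e_{ax}$ defines a multiplicative map with $\|\phi(a)-\phi(b)\|=2$ whenever $a\ne b$. By Pisier's theorem \cite{Pis1}, $\ell^1(\cA)$ is finitely representable in every space which fails to have nontrivial type. Thus the spaces of nontrivial type form the largest class, closed under finite representability, for which Theorem~\ref{T:main} is true.
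\end{remark}

For spectrum non-increasing maps no condition on the target is needed.

\begin{theorem}\label{T:spect}
Let $\cA$ be a properly infinite Banach algebra and $\cB$ any Banach algebra. A multiplicative map $\phi:\cA\to\cB$ is spectrum non-increasing if and only if it is a continuous unital linear homomorphism. If $\cA=B(H)$ and $\cB=B(K)$ for a Hilbert space $K$, then every such map is similar to a unital *-representation.
\end{theorem}

If $H=K$ is separable, the known form of the *-representations of $B(H)$ gives
\begin{equation}\label{E:ampl}
\phi(A)=T\Big(\sum_nU_nAU_n^*\Big)T^{-1},
\end{equation}
with $T$ invertible and isometries $U_n$ satisfying $\sum_nU_nU_n^*=I$. So in infinite dimensions \cite[Theorem 4]{Mol1} needs no continuity, and dropping the condition on adjoints only adds a similarity.

The hypothesis on $\cA$ in both theorems is the exact one.

\begin{theorem}\label{T:conv}
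For a Banach algebra $\cA$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cA$ is properly infinite.
\item[(ii)] Every multiplicative map $\cA\to B(X)$, with $X$ of nontrivial type, is continuous.
\item[(iii)] Every multiplicative map $\cA\to\C$ is continuous.
\item[(iv)] Every spectrum preserving multiplicative map from $\cA$ into a Banach algebra is linear.
\end{itemize}
\end{theorem}

\begin{remark}\label{R:james}
The map
\[
g(\lambda)=\lambda\begin{bmatrix}1&\log|\lambda|\\0&1\end{bmatrix},\qquad g(0)=0,
\]
from $\C$ to $M_2(\C)$ is continuous, multiplicative, spectrum preserving and not linear. If $E$ is the James space, then $E\cong E\oplus\C^2$, and the action on $E^{**}/E$ is a character $\chi$ of $B(E)$. Hence $A\mapsto A\oplus g(\chi(A))$ gives a selfmap of $B(E)$ with the same four properties. So linearity can fail even for continuous selfmaps of $B(E)$ with $E$ infinite dimensional.
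\end{remark}

We turn to rank and corank. Here $X$ is an arbitrary Banach space. We say that a multiplicative map $\phi$, defined on $P(H)$ or on $B(H)$, has the \emph{standard form} if
\begin{equation}\label{E:form}
\phi(A)=TAS+\phi'(A),
\end{equation}
where $T:H\to X$ and $S:X\to H$ are bounded, both linear or both conjugate-linear, $ST=I$, and $\phi'$ is a multiplicative map with $\phi'(A)T=0$ and $S\phi'(A)=0$ for all $A$. As in \cite{Mol1}, preserving the rank refers only to operators of finite rank.

\begin{theorem}\label{T:proj}
Every rank preserving multiplicative map $\phi:P(H)\to B(X)$ has the standard form, with $\phi'$ vanishing on the finite rank projections.
\end{theorem}

\begin{theorem}\label{T:rank}
Let $\phi:B(H)\to B(X)$ be a multiplicative map which preserves the rank of finite rank projections. Then $\phi$ has the standard form, with $\phi'$ vanishing on $F(H)$. If $H$ and $X$ are separable, then $\phi'=0$.
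\end{theorem}

The corank of an operator is the algebraic codimension of its range, with all infinite values identified.

\begin{theorem}\label{T:corank}
A multiplicative map $\phi:B(H)\to B(X)$ preserves the corank if and only if it has the standard form with
\[
\phi'(I)=I-TS,\qquad \phi'(A+F)=\phi'(A)\qquad(A\in B(H),\ F\in F(H)).
\]
If $H$ and $X$ are separable, this means that $\phi(A)=TAS+I-TS$.
\end{theorem}

\begin{remark}
These results extend Theorems 1--3 of \cite{Mol1} in infinite dimensions. In finite dimensions continuity cannot be dropped, since a discontinuous automorphism of $\C$ may be applied entrywise. The map $A\mapsto A\oplus I$ shows that $\phi(0)=0$ must be understood in \cite[Theorem 3]{Mol1}. The `only if' part of Theorem~\ref{T:corank} uses only coranks of idempotents, so it also holds if corank means the codimension of the closure of the range. We claim no priority for those cases of Theorems~\ref{T:rank} and \ref{T:corank} which may be covered by \cite{AH}.
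\end{remark}

If $X$ has nontrivial type, then Theorem~\ref{T:main} describes the maps $\phi'$ in the last two theorems. It remains to see when they really occur on a Hilbert space. One would also like to know whether every multiplicative map $B(H)\to B(K)$ is similar to a *-preserving one. Both questions lead to the same threshold.

Call a cardinal $\kappa$ \emph{small} if no countably additive probability measure, defined on all subsets of $\kappa$, vanishes on all singletons. Every cardinal below the first weakly inaccessible one is small, and it is consistent with ZFC that all cardinals are small (see \cite{Jech}).

\begin{theorem}\label{T:dim}
Let $\kappa=\dim H$ and let $K$ be a Hilbert space.
\begin{itemize}
\item[(a)] If $\kappa$ is small and $\dim K<\kappa^{\aleph_0}$, then every multiplicative map $B(H)\to B(K)$ is similar to the direct sum of a zero map and the restriction of some
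\[
A\longmapsto\bigoplus_{r+s\le d}A^{\ot r}\ot\bar A^{\ot s}\ot I
\]
to a reducing subspace. In particular, it is similar to a *-preserving map, and it is zero if it vanishes on $F(H)$.
\item[(b)] If $\dim K\ge\kappa^{\aleph_0}$, then there is a multiplicative map $B(H)\to B(K)$ which vanishes on the compact operators and is not similar to any *-preserving map.
\end{itemize}
\end{theorem}

\begin{remark}
Let $X=K=H$ have small dimension $\kappa$. If $\kappa^{\aleph_0}>\kappa$, then part (a) and its proof show that the conclusions stated above for separable spaces remain true, including \eqref{E:ampl}. If $\kappa^{\aleph_0}=\kappa$, they all fail for $A\mapsto A\oplus\rho(A)$, where $\rho$ is the *-representation constructed in the proof of (b). Theorem~\ref{T:dim} leaves aside the case where $\kappa$ is not small and $\dim K<\kappa^{\aleph_0}$.
\end{remark}

\section{Proofs}

We first need two growth estimates. The second uses a gliding hump, as in Johnson's work \cite{Joh} on linear homomorphisms.

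\begin{lemma}\label{L:growth}
Let $\cA$ be a properly infinite Banach algebra.
\begin{itemize}
\item[(a)] There is $\gamma\ge0$ such that for every $N\ge2$ there is a system of length $N$ whose members have norm at most $(2N)^\gamma$.
\item[(b)] For every multiplicative map $\phi$ from $\cA$ into a Banach algebra there are $C,\alpha\ge0$ with $\|\phi(a)\|\le C(1+\|a\|)^\alpha$ for all $a\in\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_1,v_2,w_1,w_2$ be a system with norms at most $2^\gamma$. The products $v_{i_1}\cdots v_{i_r}$ and $w_{i_r}\cdots w_{i_1}$ form a system of length $2^r$ with norms at most $2^{r\gamma}$. Taking $N\le2^r<2N$ gives (a).

The elements $v'_n=v_2^nv_1$ and $w'_n=w_1w_2^n$ form an infinite system. Suppose that $\phi$ is unbounded on every neighbourhood of $0$. Choose $a_n$ with
\[
\|v'_na_nw'_n\|\le2^{-n},\qquad \|\phi(a_n)\|>n\,\|\phi(w'_n)\|\,\|\phi(v'_n)\|,
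\]
and put $a=\sum_nv'_na_nw'_n$. Then $\phi(a_n)=\phi(w'_n)\phi(a)\phi(v'_n)$, which is impossible for $n\ge\|\phi(a)\|$. So $\phi$ is bounded on some ball about $0$. Now (b) follows from $\phi(a)=\phi(2\cdot1)^k\phi(2^{-k}a)$, where $k\geq0$ is the least integer for which $2^{-k}a$ lies in that ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The plan is to show that all finite differences of $\phi$ of high order vanish, and then to analyse the homogeneous parts.

Take $p,\tau$ from \eqref{E:type} and $\alpha,\gamma$ from Lemma~\ref{L:growth}. Put $\beta=\alpha(2\gamma+1)$ and fix an integer $k$ with $k(1-1/p)>\beta$. Let $b,a_1,\dots,a_k\in\cA$. We claim that the operator
\[
D=\E\,\e_1\cdots\e_k\,\phi\Big(b+\sum_{i=1}^k\e_ia_i\Big)
\]
is zero.

Let $n\ge1$. Choose a system of length $N=kn+1$ as in Lemma~\ref{L:growth}(a), and label its members $v_0,v_{ij}$ and $w_0,w_{ij}$, where $1\le i\le k$ and $1\le j\le n$. For a $k\times n$ matrix of signs $\e=(\e_{ij})$ and for $\mathbf j=(j_1,\dots,j_k)\in\{1,\dots,n\}^k$ put
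\[
r_\e=w_0+\sum_{i,j}\e_{ij}w_{ij},\qquad
c_{\mathbf j}=v_0b+\sum_iv_{ij_i}a_i,\qquad
\e_{\mathbf j}=\e_{1j_1}\cdots\e_{kj_k}.
\]
We have $\|r_\e\|\le N(2N)^\gamma$ and $\|c_{\mathbf j}\|\le(2N)^\gamma(\|b\|+\sum_i\|a_i\|)$. Hence
\begin{equation}\label{E:bound}
\max_\e\|\phi(r_\e)\|\cdot\max_{\mathbf j}\|\phi(c_{\mathbf j})\|\le C'n^\beta
\end{equation}
with $C'$ independent of $n$. Since $r_\e c_{\mathbf j}=b+\sum_i\e_{ij_i}a_i$, multiplicativity gives
\[
\E\,\e_{\mathbf j}\,\phi(r_\e)\phi(c_{\mathbf j})=D
\]
for every $\mathbf j$. Summing over $\mathbf j$, we obtain for $\xi\in X$
\begin{equation}\label{E:sum}
n^kD\xi=\E\Big(\phi(r_\e)\sum_{\mathbf j}\e_{\mathbf j}\,\phi(c_{\mathbf j})\xi\Big).
\end{equation}
Applying \eqref{E:type} to the $k$ rows of $\e$, one after another, we get
\[
\E\Big\|\sum_{\mathbf j}\e_{\mathbf j}\,\phi(c_{\mathbf j})\xi\Big\|^p
\le\tau^{kp}\sum_{\mathbf j}\|\phi(c_{\mathbf j})\xi\|^p
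\le\tau^{kp}n^k\max_{\mathbf j}\|\phi(c_{\mathbf j})\xi\|^p.
\]
Together with \eqref{E:bound}, \eqref{E:sum} and H\"older's inequality this yields
\[
\|D\|\le C'\tau^kn^{\beta+k/p-k}.
\]
The exponent is negative and $n$ is arbitrary, so $D=0$.

Write $\Delta_hf(a)=f(a+h)-f(a)$. Since $2^kD=\Delta_{2a_1}\cdots\Delta_{2a_k}\phi(b-\sum_ia_i)$, all differences of $\phi$ of order $k$ vanish.

We recall the classical argument showing that $\phi$ is then a polynomial. Let $f$ be bounded on bounded sets, with vanishing differences of order $m+1$. Then $\Delta_{h_1}\cdots\Delta_{h_m}f$ is a constant function; denote its value by $m!\,L(h_1,\dots,h_m)$. The map $L$ is symmetric, additive in each variable and bounded on bounded sets, hence bounded and real-multilinear. The differences of order $m$ of $f(a)-L(a,\dots,a)$ vanish. By induction,
\[
\phi=\phi_0+\dots+\phi_{k-1},\qquad \phi_m(a)=L_m(a,\dots,a),
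\]
with bounded symmetric real-multilinear maps $L_m$.

Comparing coefficients in $\phi(sa)\phi(tb)=\phi(st\,ab)$ for real $s,t$ gives
\[
\phi_m(a)\phi_l(b)=\delta_{ml}\,\phi_m(ab).
\]
So the $\phi_m(1)$ are mutually orthogonal idempotents commuting with the range of $\phi$. The space $X$ is the direct sum of their ranges $X_m$ and of $\ker\phi(1)$. On $\ker\phi(1)$ the map $\phi$ is $0$, on $X_0$ it is $I$, and on $X_m$ it is $\phi_m$.

Fix $m\ge1$. We may now assume that $X=X_m$, $\phi=\phi_m$ and $\phi(1)=I$. What follows is the cross effect construction from the theory of polynomial functors. Put $\Phi=m!\,L_m$, so that $\Phi(a_1,\dots,a_m)$ is the coefficient of $t_1\cdots t_m$ in $\phi(\sum_it_ia_i)$. Comparing coefficients in
\[
\phi\Big(\sum_is_ia_i\Big)\phi\Big(\sum_jt_jb_j\Big)=\phi\Big(\sum_{i,j}s_it_ja_ib_j\Big)
\]
gives
\begin{equation}\label{E:prod}
\Phi(a_1,\dots,a_m)\Phi(b_1,\dots,b_m)=\sum_{\sigma\in\mathfrak S_m}\Phi(a_1b_{\sigma(1)},\dots,a_mb_{\sigma(m)}).
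\end{equation}
In particular, $\Phi(a_1,\dots,a_m)\phi(b)=\Phi(a_1b,\dots,a_mb)$. Take a system of length $m$ and define
\begin{gather*}
\theta(a_1,\dots,a_m)=\Phi(v_1a_1w_1,\dots,v_ma_mw_m),\\
U_\sigma=\Phi(v_{\sigma(1)}w_1,\dots,v_{\sigma(m)}w_m),\\
V=\Phi(v_1,\dots,v_m),\qquad W=\Phi(w_1,\dots,w_m).
\end{gather*}
From \eqref{E:prod} and the symmetry of $\Phi$ we read off the following identities. In each product, except $VW$ and $V\phi(a)$, only one term of \eqref{E:prod} survives.
\begin{gather*}
\theta(a_1,\dots,a_m)\theta(b_1,\dots,b_m)=\theta(a_1b_1,\dots,a_mb_m),\qquad U_\sigma U_{\sigma'}=U_{\sigma\sigma'},\\
U_\sigma\theta(a_{\sigma(1)},\dots,a_{\sigma(m)})=\theta(a_1,\dots,a_m)U_\sigma,\qquad
\theta(a,\dots,a)V=V\phi(a),\\
U_\sigma V=V,\qquad WV=m!\,I,\qquad VW=\sum_\sigma U_\sigma.
\end{gather*}
Let $Y$ be the range of the idempotent $\theta(1,\dots,1)=U_{\mathrm{id}}$. Let $\pi_j(a)$ be the restriction to $Y$ of $\theta(1,\dots,a,\dots,1)$, with $a$ in the $j$th place. The first three identities show that the $\pi_j$ and $U_\sigma$ define a symmetric product. The last three show that $V$ is an isomorphism of $X$ onto the space of fixed vectors in $Y$. By the fourth, $V$ carries $\phi$ to the symmetric product.
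\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spect}]
Unital linear homomorphisms do not increase the spectrum. Conversely, let $\phi$ be multiplicative and spectrum non-increasing. The idempotents $\phi(0)$ and $\phi(1)$ have spectra $\{0\}$ and $\{1\}$, so $\phi(0)=0$ and $\phi(1)=1$. The element $\phi(i1)$ has fourth power $1$ and spectrum $\{i\}$, so it equals $i1$.

Take a system of length three, indexed by $0,1,2$. For $j=1,2$ put
\[
e_j=v_jw_j,\qquad u_j=\phi(1+(i-1)e_j).
\]
The $e_j$ are orthogonal idempotents. The $u_j$ commute, $u_j^4=1$, and $\sigma(u_j)\subset\{1,i\}$. As $u_j+1$ and $u_j+i$ are invertible, we have $(u_j-1)(u_j-i)=0$. Hence $u_j=1+(i-1)f_j$ with commuting idempotents $f_1,f_2$.

The element $u_1u_2=\phi(1+(i-1)(e_1+e_2))$ also has its spectrum in $\{1,i\}$. Since $(u_1u_2+1)f_1f_2=0$, it follows that $f_1f_2=0$. But $\phi(1-2e_j)=u_j^2=1-2f_j$. Therefore
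\begin{equation}\label{E:second}
\phi(1)-\phi(1-2e_1)-\phi(1-2e_2)+\phi(1-2e_1-2e_2)=4f_1f_2=0.
\end{equation}
Given $a,b\in\cA$, let
\[
r=w_0+w_1+w_2,\qquad c=\tfrac12\big(v_0(a+b)+v_1a+v_2b\big).
\]
Then $rc=a+b$, $2re_1c=a$ and $2re_2c=b$. Multiplying \eqref{E:second} by $\phi(r)$ on the left and by $\phi(c)$ on the right, we get
\[
\phi(a+b)-\phi(b)-\phi(a)+\phi(0)=0.
\]
So $\phi$ is additive. By Lemma~\ref{L:growth}(b) it is continuous, hence real-linear. Since $\phi(ia)=i\phi(a)$, it is linear.

The last assertion follows from Haagerup's theorem \cite{Haa}: a bounded unital homomorphism from a unital $C^*$-algebra without tracial states into $B(K)$ is similar to a *-representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
We know that (i) implies (ii) and (iv), and (ii) clearly implies (iii). Suppose that (i) fails. We first find a quotient of $\cA$ in which one-sided inverses are two-sided. This is the argument of Kirchberg and R{\o}rdam \cite{KR}, in an algebraic form (cf.\ \cite{AGPS}).

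Let $\mathscr J$ be the set of all $a\in\cA$ which have a \emph{witness} $(x,y,x',y')$, by which we mean that
\[
xy=1,\qquad xy'=0,\qquad x'y=0,\qquad x'y'=a.
\]
Clearly $0\in\mathscr J$ and $\cA\mathscr J\cA\subset\mathscr J$. If $(u,v,u',v')$ is a witness for $b$, then $(ux,\,yv,\,x'+u'x,\,y'+yv')$ is a witness for $a+b$. So $\mathscr J$ is an ideal. It is proper, because a witness for $1$ would be a system of length two.

Let $st=1-a$, where $a$ has the witness $(x,y,x',y')$. Put $\tilde s=sx+x'$ and $\tilde t=yt+y'$. Then $\tilde s\tilde t=1$, so $q=1-\tilde t\tilde s$ has the witness $(\tilde s,\tilde t,q,q)$. Hence $1-ts=xqy\in\mathscr J$, as required.

It follows that a product in $\cA/\mathscr J$ is invertible exactly when both factors are. Put $\chi(a)=1$ if $a$ is invertible modulo $\mathscr J$, and $\chi(a)=0$ otherwise. Then $\chi$ is multiplicative and takes exactly two values. It is therefore discontinuous, and (iii) fails.

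The map $a\mapsto(a,\chi(a)a)\in\cA\oplus\cA$ is multiplicative. It preserves the spectrum, since $\chi(a)=0$ implies $0\in\sigma(a)$. If $\cA\ne\C1$, choose $z\notin\C1$ and a point $\lambda$ in the spectrum of $z$ modulo the closure of $\mathscr J$. Then $a=z-\lambda1$ is nonzero and $\chi(a)=0$, while $\chi(a+\mu1)=\chi(\mu1)=1$ for large $\mu$. So our map is not additive. If $\cA=\C1$, we use the map $g$ of Remark~\ref{R:james}. In both cases (iv) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:proj}]
We have $\phi(0)=0$. If $P,Q$ are orthogonal finite rank projections, then $\phi(P)+\phi(Q)$ is an idempotent dominated by $\phi(P+Q)$ and of the same rank. So the two are equal. For a finite dimensional subspace $M$ of $H$, let $\widehat M$ be the range of the image under $\phi$ of the projection onto $M$. The map $M\mapsto\widehat M$ preserves inclusion and dimension.

We show that it is injective on lines. Suppose that $x,y$ are linearly independent and that $\phi(P_x)$, $\phi(P_y)$ have the same range $\C\xi$. Let
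\[
Z=\{z\in H:\phi(P_z)\xi=0\}.
\]
This set contains $x^\perp$ and $y^\perp$. By the additivity just proved, it contains the span of any finite orthogonal family of its elements.

Let $M$ be the span of $x$ and $y$. Every unit vector $z$ can be written as
\[
z=z_1+z_2+z',\qquad z_1\in M\cap x^\perp,\quad z_2\in M\cap y^\perp,\quad z'\perp M,
\]
and $z_1,z_2$ are small if the projection of $z$ onto $M$ is small. For $t\in\C$, the vectors $z_1+tz'$ and $z_2+(1-t)z'$ belong to $Z$. Their sum is $z$, and their inner product is
\[
\la z_1,z_2\ra+(t-|t|^2)\|z'\|^2.
\]
The values of $t-|t|^2$ cover a neighbourhood of $0$. Hence $Z$ contains every unit vector whose projection onto $M$ is sufficiently small.

Extend an orthonormal basis of $M$ to an orthonormal family of length $n$, and apply the discrete Fourier transform to it. We obtain $n$ orthonormal vectors whose span contains $M$ and whose projections onto $M$ have norm $\sqrt{2/n}$. For large $n$ they lie in $Z$. So $x\in Z$, which is absurd.

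Thus $L\mapsto\widehat L$ is an injective map between projective spaces. It preserves collinearity, and its image is not contained in a projective line. By the fundamental theorem of projective geometry in its non-surjective form \cite{Fau}, such a map is induced by an injective additive map $T:H\to X$ with $T(\lambda x)=h(\lambda)Tx$, where $h$ is a field endomorphism of $\C$. For any projection $P$ we have $\phi(P)Tx=Tx$ if $x\in\rng P$, and $\phi(P)Tx=0$ if $x\in\ker P$. Therefore
\begin{equation}\label{E:inter}
\phi(P)T=TP\qquad(P\in P(H)).
\end{equation}

Next we show that $T$ is continuous. The operators $A\in B(H)$ for which $TA=BT$ with some $B\in B(X)$ form a ring containing the scalars and the projections. This ring is all of $B(H)$. To see this, write $H=H_1\oplus H_1$ and use the projections
\[
\begin{bmatrix}C&(C-C^2)^{1/2}\\(C-C^2)^{1/2}&I-C\end{bmatrix}\qquad(0\le C\le I).
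\]
They produce the $2\times2$ matrix units and all the operators $C\oplus0$.

Let $(e_n)$ be an orthonormal sequence. If $T$ were unbounded on every neighbourhood of $0$, there would be vectors $x_n$ with $\|x_n\|\le2^{-n}$ and $\|Tx_n\|>n\|Te_n\|$. There is $A\in B(H)$ with $Ae_n=x_n$, and the corresponding $B$ would satisfy $BTe_n=Tx_n$ for all $n$. This is impossible. So $T$ is continuous, and $h$ is the identity or the conjugation. Replacing $X$ by its conjugate space if necessary, we assume that $T$ is linear.

Apply the same argument to the Banach space adjoints $\phi(P)^*$. We get a bounded linear or conjugate-linear map $T':H\to X^*$ such that $\phi(P)^*T'=T'P$ and $T'y$ spans the range of $\phi(P_y)^*$. The number $(T'y)(Tx)$ is zero if $x\perp y$, and nonzero if $x=y\ne0$. So it equals $c(y)\la x,y\ra$, with $c(y)\ne0$ for $y\ne0$. Additivity in $y$ shows that $c$ agrees on any two independent vectors, so it is constant. After rescaling $T'$ we have $(T'y)(Tx)=\la x,y\ra$, which forces $T'$ to be conjugate-linear.

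Define a bounded linear operator $S:X\to H$ by $\la S\xi,y\ra=(T'y)(\xi)$. Then $ST=I$ and $S\phi(P)=PS$. With \eqref{E:inter} this shows that the idempotent $TS$ commutes with the range of $\phi$ and that $\phi(P)TS=TPS$. Hence \eqref{E:form} holds with $\phi'(P)=\phi(P)(I-TS)$. If $P$ has finite rank, then $\phi'(P)=0$ by comparing ranks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
Take $T,S$ from Theorem~\ref{T:proj}. We may suppose that they are linear. For any $B\in B(H)$ and $x\in H$ we have $BP_x=P_{Bx}BP_x$, whence
\begin{equation}\label{E:line}
\phi(B)Tx=\phi(BP_x)Tx\in\C\,TBx.
\end{equation}
Let $A\in B(H)$ and write $\phi(A)Tx=\lambda TAx$. Suppose that $Ax\ne0$. Choose $y\perp x$ independent of $Ax$, and put $B=AP_x+P_y$. Then $BP_x=AP_x$ and $BP_y=P_y$, so \eqref{E:line} gives
\[
\lambda TAx+Ty=\phi(B)T(x+y)\in\C\,(TAx+Ty).
\]
Thus $\lambda=1$. This proves that $\phi(A)T=TA$.

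For $y\in H$ put $z=A^*y$. Then $P_yA=P_yAP_z$, and therefore
\[
P_yS\phi(A)=S\phi(P_yA)\phi(P_z)=S\phi(P_yA)TP_zS=P_yAP_zS=P_yAS.
\]
So $S\phi(A)=AS$, and \eqref{E:form} follows as before. If $F\in F(H)$, then $F=PF$ for a finite rank projection $P$, which gives $\phi'(F)=0$.

For the last assertion we follow \cite{Mol1}. Let $H$ be separable and $\phi'\ne0$. Then $\phi'(I)\ne0$. Every projection $P$ of infinite rank satisfies $V^*PV=I$ for some isometry $V$, so $\phi'(P)\ne0$. An uncountable almost disjoint family of infinite subsets of an orthonormal basis now yields uncountably many mutually orthogonal nonzero idempotents $\phi'(P)$. By Lemma~\ref{L:growth}(b) their norms are at most some $M$. Unit vectors chosen from their ranges are at mutual distance at least $1/M$, so $X$ is not separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:corank}]
Let $\phi$ preserve the corank. Then $\phi(I)=I$, and $\dim\ker\phi(I-P)=\rank P$ for every finite rank projection $P$. The map $\psi=\phi-\phi(0)$ is multiplicative, and $\psi(0)=0$. Since $\phi(I-P)\psi(P)=0$, we have $\rank\psi(P)\le\rank P$.

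Let $x\ne0$, and let $\xi$ span $\ker\phi(I-P_x)$. Choose isometries $V_1,V_2$ which fix $x$ and whose range projections $Q_1,Q_2$ satisfy $Q_1Q_2=P_x$. The operator $\phi(V_j)$ is left invertible and commutes with $\phi(I-P_x)$. So $\phi(V_j)\xi$ is a nonzero multiple of $\xi$. Since $Q_jV_j=V_j$, it follows that $\phi(Q_j)\xi=\xi$, and hence $\phi(P_x)\xi=\xi$. On the other hand, $\phi(0)\xi=\phi(0)\phi(I-P_x)\xi=0$. Thus $\psi(P_x)\ne0$.

Consequently, if $P$ has rank $n$, then $\psi(P)$ dominates $n$ mutually orthogonal nonzero idempotents. So $\rank\psi(P)=n$, and Theorem~\ref{T:rank} applies to $\psi$. As $\phi(0)\psi(I)=\psi(I)\phi(0)=0$, we have $\phi(0)T=0$ and $S\phi(0)=0$. Therefore $\phi$ has the standard form, with $\phi'=\psi'+\phi(0)$.

The part $T(I-P)S$ of $\phi(I-P)$ already has corank $\rank P$ on $TH$. So $\phi'(I-P)=I-TS$ for every finite rank projection $P$. Given $F\in F(H)$, choose $P$ with $F(I-P)=0$. Then
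\[
\phi'(A+F)=\phi'((A+F)(I-P))=\phi'(A(I-P))=\phi'(A).
\]
In the separable case $\psi'=0$, so $\phi'$ is constant and equal to $I-TS$.

Conversely, let $\phi$ have the stated form, so that it acts on $X=TH\oplus\ker S$ as the direct sum of a copy of $A$ and of $\phi'(A)$. If $A$ has infinite corank, so has $\phi(A)$. If $A$ has finite corank, then its range is closed, and $AB=I-P$ for some $B$ and some finite rank projection $P$. Then $\phi'(A)\phi'(B)=I-TS$. So $\phi'(A)$ maps $\ker S$ onto itself, and $\phi(A)$ has the same corank as $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
(a) We first show that a bounded unital linear representation $\pi$ of $B(H)$ on a Hilbert space of dimension less than $\kappa^{\aleph_0}$ is similar to $A\mapsto A\ot I$. The argument is in the spirit of \cite{FF}; see \cite{BW} for the role of measurable cardinals.

By Haagerup's theorem we may assume that $\pi$ is a *-representation. It is then the direct sum of a multiple of the identity representation and a representation vanishing on the compact operators. Suppose that the second summand is nonzero. A vector state of it, applied to the diagonal projections of $H=\ell^2(\kappa)$, gives a finitely additive probability measure on $\kappa$ which vanishes on singletons. Since $\kappa$ is small, this measure is not countably additive. Hence there are mutually orthogonal projections $P_1,P_2,\dots$ with sum $P$, and a unit vector $\eta$, such that
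\[
\pi(P)\eta=\eta,\qquad \pi(P_n)\eta=0\quad(n\geq1).
\]
Choose isometries $V_s$ on $H$ with mutually orthogonal ranges, indexed by the finite sequences $s$ in $\kappa$. For an infinite sequence $b$ in $\kappa$, with initial segments $b|n$, put $W_b=\sum_nV_{b|n}P_n$. Then $W_b^*W_b=P$, while for $b\ne b'$ the operator $W_b^*W_{b'}$ is a finite sum of the $P_n$. So the $\kappa^{\aleph_0}$ vectors $\pi(W_b)\eta$ are orthonormal, a contradiction.

Now let $\pi_1,\dots,\pi_m$ and $Y\subset K$ be given by Theorem~\ref{T:main}. The operator $\pi_1(iI)$ has square $-I$ and commutes with all the $\pi_j$. It splits $Y$ into two invariant parts, on which $\pi_1$ is linear and conjugate-linear, respectively. By the previous step, after a similarity each part is a tensor product $H\ot Y'$ on which $\pi_1(A)$ is $A\ot I$ or $\bar A\ot I$. The other $\pi_j$ commute with $\pi_1$, so they act on $Y'$.

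By induction, $A\mapsto\pi_1(A)\cdots\pi_m(A)$ is similar to a finite direct sum of maps $A\mapsto A^{\ot r}\ot\bar A^{\ot s}\ot I$ with $r+s=m$. This sum is *-preserving, so its closed invariant subspaces are reducing. The asserted form now follows from Theorem~\ref{T:main}. For a map $\phi$ of this form, $\phi(I)$ is the strong limit of $\phi(P)$ along the finite rank projections. This gives the last assertion.

(b) We adapt Pisier's argument \cite{Pis2} that commuting homomorphisms need not be simultaneously similar to *-homomorphisms. The representation used below goes back to Wassermann \cite{Was}. We give the details because we have to control the dimension. Brackets denote commutators.

Let $\Gamma$ be the free group on generators $g_1,g_2,\dots$. It is residually finite, so it has finite quotients $\Gamma_n$ such that each $g\ne e$ has nontrivial image in almost all of them. Regard $H_0=\bigoplus_n\ell^2(\Gamma_n)$ as a subspace of $H$, and let $Q_n$ be the projection onto $\ell^2(\Gamma_n)$. Let $U(g)$ act by left translation on each $\ell^2(\Gamma_n)$, and trivially on $H_0^\perp$. Along a free ultrafilter, define the state
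\[
\omega(A)=\lim_n|\Gamma_n|^{-1}\tr(Q_nAQ_n)\qquad(A\in B(H)).
\]
It vanishes on the compact operators and satisfies
\[
\omega(U(g)A)=\omega(AU(g)),\qquad \omega(U(g))=0\quad(g\ne e).
\]
Let $\rho$ be its GNS representation, acting on the space $G$ with cyclic vector $\Omega$. Then $\rho$ vanishes on the compact operators. As $\rho(A)\Omega$ depends only on the restriction of $A$ to $H_0$, we have $\dim G\le\kappa^{\aleph_0}$.

The formula $u(g)\rho(A)\Omega=\rho(AU(g)^{-1})\Omega$ defines a unitary representation of $\Gamma$ with values in $\mathscr N=\rho(B(H))'$. The state $\nu(x)=\la x\Omega,\Omega\ra$ is faithful on $\mathscr N$, and $\nu(u(g))=0$ for $g\ne e$. From $u(g)\Omega=\rho(U(g)^{-1})\Omega$ we also get
\begin{equation}\label{E:central}
\nu(xu(g))=\nu(u(g)x)\qquad(x\in\mathscr N).
\end{equation}
Put $u_j=u(g_j)$. We claim that there are operators $s_j,t_j$ on $G$ with
\begin{equation}\label{E:RC}
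u_j=s_j+t_j,\qquad \sum_js_js_j^*\le I,\qquad \sum_jt_j^*t_j\le I.
\end{equation}
For the left regular representation $\lambda$ this is well known \cite{HP}. One takes $E_j\lambda(g_j)$ and $(I-E_j)\lambda(g_j)$, where $E_j$ projects onto the span of the reduced words beginning with the letter $g_j$. Since $\nu$ is faithful, $\lambda(g)\mapsto u(g)$ extends to a *-homomorphism on the reduced $C^*$-algebra of $\Gamma$. By Arveson's extension theorem, it extends further to a unital completely positive map $B(\ell^2(\Gamma))\to B(G)$. Applying this map and the Schwarz inequality, we get \eqref{E:RC}.

For $A\in B(H)$ let $c_j=[s_j,\rho(A)]=-[t_j,\rho(A)]$. By \eqref{E:RC}, both $\|\sum_jc_jc_j^*\|^{1/2}$ and $\|\sum_jc_j^*c_j\|^{1/2}$ are at most $2\|A\|$. Using \eqref{E:RC} again, we find
\[
\Big\|\sum_{j\le n}c_j\ot u_j\Big\|\le\Big\|\sum_{j\le n}c_j\ot s_j\Big\|+\Big\|\sum_{j\le n}c_j\ot t_j\Big\|\le4\|A\|.
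\]
Let $\delta(A)$ be the weak operator limit of $\sum_{j\le n}c_j\ot u_j$ along the ultrafilter. Then $\delta$ is a linear derivation with respect to $\rho\ot I$, and its range commutes with $I\ot\rho(B(H))$. Hence
\[
\phi(A)=\begin{bmatrix}\rho(A)\ot\rho(\bar A)&\delta(A)(I\ot\rho(\bar A))\\0&\rho(A)\ot\rho(\bar A)\end{bmatrix}
\]
is multiplicative. It vanishes on the compact operators, and after adding a zero summand it acts on $K$.

Suppose that the resulting map is similar to a *-preserving one. Then so is $\phi$, and the first coordinate space has a closed invariant complement. This complement is the graph of some $Z\in B(G\ot G)$, and its invariance means that
\[
\delta(A)(I\ot\rho(\bar B))=[Z,\rho(A)\ot\rho(\bar B)]
\]
whenever $A=B$. Both sides are sesquilinear in $(A,B)$, so the equality holds for all $A$ and $B$. Taking $A=I$, we see that $Z$ commutes with $I\ot\rho(B(H))$. Taking $B=I$, we get $\delta(A)=[Z,\rho(A)\ot I]$.

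Define $Z_j\in B(G)$ by
\[
\la Z_j\xi,\eta\ra=\la Z(\xi\ot\Omega),\eta\ot u_j\Omega\ra=\la Z(\xi\ot u_j^*\Omega),\eta\ot\Omega\ra.
\]
The two expressions agree because $Z$ commutes with $I\ot\rho(U(g_j))$. The sequences $(u_j\Omega)$ and $(u_j^*\Omega)$ are orthonormal. So Bessel's inequality gives $\sum_jZ_j^*Z_j\le\|Z\|^2I$ and $\sum_jZ_jZ_j^*\le\|Z\|^2I$. Taking the same matrix coefficients in $\delta(A)=[Z,\rho(A)\ot I]$ gives $[s_j,\rho(A)]=[Z_j,\rho(A)]$. Therefore
\[
x_j=s_j-Z_j\qquad\text{and}\qquad y_j=u_j-x_j=t_j+Z_j
\]
belong to $\mathscr N$. The sequences $\|x_j^*\Omega\|$ and $\|y_j\Omega\|$ are square summable, so they tend to $0$. But \eqref{E:central} yields
\[
1=\nu(x_ju_j^*)+\nu(u_j^*y_j),\qquad\text{whence}\qquad 1\le\|x_j^*\Omega\|+\|y_j\Omega\|
\]
for every $j$. This contradiction finishes the proof.
\end{proof}

\end{document}
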